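\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\Fol}{\textup{F{\o}l}}
\newcommand{\Ent}{\textup{Ent}}

\title[Quantitative non-amenability in CAT(0)-spaces]{Quantitative non-amenability for discrete groups of packed CAT(0)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite subset of a CAT$(0)$ group either generates a virtually abelian group, or has F{\o}lner constant and entropy at least $c/\log^{\beta}(2+L)$, where $L$ is its joint displacement. The estimate extends to non-cocompact actions of bounded multiplicity on packed CAT$(0)$-spaces. It is optimal up to the value of $\beta$: we exhibit a non-amenable CAT$(0)$ group which is not uniformly non-amenable, and for which the quantitative Tits alternative fails.
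\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find out what remains of the quantitative Tits alternative of \cite{CS} when the space is non-positively curved but not Gromov hyperbolic. Cavallucci and Sambusetti consider torsion-free, non-elementary discrete groups of packed hyperbolic spaces with a geodesically complete convex bicombing. They find free subgroups generated by words of bounded length in the given generators. These groups are therefore non-amenable, and of exponential growth, uniformly over all generating sets. For general CAT$(0)$ groups no ping-pong argument is available, and even the existence of free subgroups is an open problem.

We will say that an isometric action of a group $\Gamma$ on a complete CAT$(0)$-space $X$ is \emph{of type $(P_0,r_0,M_0)$} if:
\begin{itemize}
\item $X$ is \emph{$P_0$-packed at scale $r_0$}: a closed ball of radius $3r_0$ contains at most $P_0$ points at mutual distances greater than $2r_0$;
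\item the action has \emph{multiplicity at most $M_0$}: for every $x\in X$, at most $M_0$ elements $g\in\Gamma$ satisfy $d(x,gx)\le 4r_0$.
\end{itemize}
Every proper, cocompact action on a proper CAT$(0)$-space is of some type. So is the action on the universal cover of the fundamental group of a complete manifold with curvature in $[-1,0]$ and positive injectivity radius; the type then depends only on the dimension and on the injectivity radius.

For a finite symmetric subset $S\ni 1$ of $\Gamma$, the \emph{F{\o}lner constant}, the \emph{entropy} and the \emph{joint displacement} are
\begin{gather*}
\Fol(S)=\inf_{F}\max_{s\in S}\frac{|sF\setminus F|}{|F|},\qquad
\Ent(S)=\lim_{n\to\infty}\frac{\log|S^n|}{n},\\
L(S)=\inf_{x\in X}\max_{s\in S}d(x,sx),
\end{gather*}
where $F$ runs over the finite, non-empty subsets of $\langle S\rangle$. The group $\langle S\rangle$ is amenable if and only if $\Fol(S)=0$. Our main result is the following.

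\begin{theo}[Quantitative non-amenability]\label{main}
Given $P_0$ and $M_0$, there exist $c_0,\beta_0>0$ with the following property. Let $\Gamma\curvearrowright X$ be an action of type $(P_0,r_0,M_0)$ and let $S\ni1$ be a finite symmetric subset of $\Gamma$. Then either $\langle S\rangle$ is virtually abelian, or
$$\Fol(S)\ \ge\ \frac{c_0}{\log^{\beta_0}\big(2+L(S)/r_0\big)}.$$
\end{theo}

The constants do not depend on the cardinality of $S$, and nothing is assumed about the flats of $X$. The multiplicity bound cannot be dropped, since $\mathbb H^2\times\mathbb H^2$ has discrete solvable isometry groups of exponential growth.

In view of the hyperbolic case one might expect a bound independent of $L(S)$. This is false, and Theorem \ref{main} is optimal up to the value of $\beta_0$.

\begin{theo}[Failure of the quantitative Tits alternative]\label{sharp}
There is a torsion-free, non-amenable group $\Gamma$, acting freely and cocompactly on the product of $\mathbb R^2$ with a regular tree, which has generating sets $S_n$ of bounded cardinality such that:
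\begin{itemize}
\item[(i)] $L(S_n)\le 5^n$ and $\Fol(S_n)\le 1/n$;
\item[(ii)] no two words of length at most $n/3$ in $S_n$ generate a non-abelian free group.
\end{itemize}
Moreover there is $c>0$ such that $\Fol(S)\ge c/\log(2+L(S))$ for every finite symmetric generating set $S$ of $\Gamma$.
\end{theo}

The group is one of those constructed by Leary and Minasyan \cite{LM}. The choice of $S_n$ imitates the known examples in Baumslag--Solitar groups, cp.\ \cite{Os}, \cite{ABL}.

From Theorem \ref{main} we recover, up to a logarithmic factor and without hyperbolicity, the two entropy estimates of \cite[Corollary 1.2]{CS}. We write $\Ent(\Gamma,X)$ for the exponential growth rate of an orbit.

\begin{cor}\label{entropy}
Let $\Gamma\curvearrowright X$ be an action of type $(P_0,r_0,M_0)$.
\begin{itemize}
\item[(i)] If $\langle S\rangle$ is not virtually abelian, then $\Ent(S)\ge \frac{c_0}{2}\log^{-\beta_0}(2+L(S)/r_0)$.
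\item[(ii)] If the elements moving some point by at most $R$ generate a group which is not virtually abelian, then $\Ent(\Gamma,X)\ge \frac{c_0}{2R}\log^{-\beta_0}(2+R/r_0)$.
\end{itemize}
\end{cor}

We stress that (i) falls short of uniform exponential growth, which remains open for CAT$(0)$ groups. It shows that a generating set of entropy $\varepsilon$ in a non-virtually abelian CAT$(0)$ group must contain words of length at least $\exp(c\,\varepsilon^{-1/\beta_0})$ in a fixed word metric, for small $\varepsilon$. By Theorem \ref{sharp}, the logarithm cannot be removed by estimating F{\o}lner constants or by producing short free subgroups.

The qualitative form of Theorem \ref{main} for cocompact actions is due to Adams and Ballmann \cite{AB}; see \cite{HIJKW} for recent results on torsion and amenable groups. Uniform estimates are known in negative curvature (\cite{BCG}, \cite{BCGS}, \cite{BF}, \cite{DKL}, \cite{CS}), for linear groups (\cite{EMO}, \cite{BGe}) and for certain cube complexes (\cite{KS}, \cite{GJN}). On the other hand, acylindrical hyperbolicity does not imply uniform exponential growth \cite{SS}. We know of no estimate of this kind in the literature which covers all CAT$(0)$ groups, or all closed non-positively curved manifolds.

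The proof compares two bounds for the size of $S^N$. If $N\cdot\Fol(S)<\frac12$, then $|S^N|$ is at most polynomial in $N$ and $L(S)$ (Corollary \ref{upper}). For this we shrink a F{\o}lner set to polynomial diameter by geodesic contractions, and then apply Gromov's topological overlap theorem. The first step is a form of operator norm localization \cite{CTWY}; a localization under the assumption of finite asymptotic Assouad--Nagata dimension appears in \cite{Dec}. In the other direction, $|S^N|\ge\exp(N^{\alpha_0})$ for large $N$, uniformly in $S$, unless $\langle S\rangle$ is virtually abelian (Theorem \ref{growth}). As in the work of Breuillard and Green on unitary groups \cite{BGr}, this comes from finding large centralizers in sets of slow growth. We use the coarse dimension of Hrushovski \cite{Hr} and a stabilization argument in the spirit of Sanders \cite{Sa}. This step is by compactness, so it gives no explicit value of $\beta_0$.

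\subsection{Notation}
All actions are of type $(P_0,r_0,M_0)$, and we rescale so that $r_0=1$. A \emph{constant} is a positive number depending only on $P_0$ and $M_0$. We set
$$b=P_0^5,\qquad k=2b-1.$$
The letter $S$ always denotes a finite symmetric set containing $1$. All balls are closed. The \emph{stable length} of an isometry is $\|g\|=\lim_n d(x,g^nx)/n$. An element $g$ \emph{commensurates} a subgroup $H$ if $H\cap gHg^{-1}$ has finite index in $H$ and in $gHg^{-1}$. We refer to \cite{BH} for the basic facts on CAT$(0)$-spaces.

\section{Packed CAT(0)-spaces}

We first derive from the packing condition a partition of unity of bounded multiplicity. We then use it to show that random geodesic simplices pass near a common point with definite probability.

\subsection{Consequences of the packing condition}

\begin{lemma}\label{packing}
Let $R\ge1$ be an integer.
\begin{itemize}
\item[(i)] For all $x,y\in X$, at most $M_0P_0^R$ elements $g\in\Gamma$ satisfy $d(gx,y)\le R$.
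\item[(ii)] There are a subset $Y\subset X$ and continuous functions $\psi_a\colon X\to[0,1]$, $a\in Y$, with $\sum_a\psi_a^2=1$, such that $\psi_a(x)=0$ if $d(x,a)\ge5$, at most $b$ of them are non-zero at any point, and
$$\sum_{a\in Y}\psi_a(x)\psi_a(x')\ge 1-b\,d(x,x')^2\qquad\text{for all }x,x'\in X.$$
Every bounded subset of $Y$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
A ball of radius $3$ is covered by $P_0$ balls of radius $2$. Since $X$ is geodesic, it follows by induction that a ball of radius $R$ is covered by $P_0^R$ balls of radius $2$. If $gx$ and $g'x$ lie in the same one, then $g^{-1}g'$ moves $x$ by at most $4$. This proves (i).

Let $Y$ be a maximal set of points at mutual distances greater than $4$. A ball of radius $R$ contains at most $P_0^R$ of them. Put $\varphi_a(x)=\max\{0,5-d(x,a)\}$. The vector $\varphi(x)\in\ell^2(Y)$ has norm at least $1$ and at most $b$ non-zero entries, so $\|\varphi(x)-\varphi(x')\|^2\le 2b\,d(x,x')^2$. The same bound holds for $\psi=\varphi/\|\varphi\|$, because the projection onto the unit ball is $1$-Lipschitz. Expanding the square gives (ii).
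\end{proof}

\subsection{Geodesic simplices}
Given $x_0,\dots,x_j\in X$, define a continuous map from the standard $j$-simplex to $X$ by induction, coning off the map associated to $x_1,\dots,x_j$ along the geodesics from $x_0$. Its restriction to a face is the map associated to the corresponding sub-tuple. We denote its image by $\Delta(x_0,\dots,x_j)$. The construction commutes with isometries.

\begin{lemma}\label{simplex}
Let $\Delta=\Delta(x_0,\dots,x_k)$.
\begin{itemize}
\item[(i)] For every isometry $g$ and every $x\in\Delta$ we have $d(x,gx)\le\max_j d(x_j,gx_j)$.
\item[(ii)] If the vertices lie in a ball of radius $R>0$, then $\Delta$ is covered by $\lceil kR/r\rceil^k$ balls of radius $r$, for every $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from the convexity of the displacement function. For (ii), the $k$ coning parameters give a surjection $[0,1]^k\to\Delta$ which, by convexity of the metric, is $2R$-Lipschitz in each variable. Divide the cube into equal cubes of side at most $r/kR$ and take the images of their centers.
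\end{proof}

\begin{theo}[Topological overlap, \cite{Gr}; see also \cite{DKW}]\label{overlap}
For every $k\ge1$ there is $\gamma_k>0$ such that the following holds for all large $n$. For any continuous map from the simplex with $n$ vertices to $\mathbb R^k$, some point lies in the images of at least $\gamma_k\binom{n}{k+1}$ faces of dimension $k$.
\end{theo}

\begin{prop}\label{selection}
There is a constant $c_1$ such that, for every finitely supported probability measure $\kappa$ on $X$, some point $y\in X$ satisfies
$$\kappa^{\otimes(k+1)}\big\{(x_0,\dots,x_k)\ :\ d\big(y,\Delta(x_0,\dots,x_k)\big)\le10\big\}\ge c_1.$$
\end{prop}

\begin{proof}
There is a probability measure $\kappa'\le2\kappa$ with rational weights. So we may assume that $\kappa$ is the empirical measure of a list of $n$ points, with repetitions and with $n$ as large as we wish. The list defines a map $\sigma$ from the simplex with $n$ vertices to $X$. Only finitely many $\psi_a$ are non-zero on its image. Assign to them distinct points $v_a$ of the curve $(t,t^2,\dots,t^k)$, and set $\Phi=\sum_a\psi_a^2\,v_a$ on the image of $\sigma$.

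Any $k+1=2b$ of the points $v_a$ are affinely independent. Hence $\Phi(x)=\Phi(x')$ implies $\psi_a(x)=\psi_a(x')$ for all $a$, and so $d(x,x')\le10$. Apply Theorem \ref{overlap} to $\Phi\circ\sigma$, and let $y$ be a preimage under $\Phi$ of the point it provides. Of the $n^{k+1}$ tuples of indices, at least $\gamma_k\binom n{k+1}$ span a simplex within distance $10$ of $y$.
\end{proof}

\begin{cor}\label{orbit}
Let $E\subset\Gamma$ be finite and non-empty, and let $x\in X$. There exist $y\in X$, elements $a_0,\dots,a_k\in E^2$ and a subset $Q\subset E$ such that $Qy$ lies in the closed $10$-neighbourhood of $\Delta(a_0x,\dots,a_kx)$ and
$$|Q|\ge c_1\big(|E|/|E^2|\big)^{k+1}|E|.$$
\end{cor}

\begin{proof}
Apply Proposition \ref{selection} to the image of the uniform measure on $E$ under $g\mapsto gx$. Translating by $q\in E$, we get at least $c_1|E|^{k+1}$ tuples of $(E^2)^{k+1}$ whose simplex is within distance $10$ of $qy$. Now average over all tuples of $(E^2)^{k+1}$.
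\end{proof}

\section{F{\o}lner sets}

In this section $B\subset\Gamma$ is a finite, non-empty set whose elements move a point $o$ by at most $D$, where $D\ge1$. For a finitely supported function $u\colon\Gamma\to[0,\infty)$ we write
$$\mathcal Q(u)=\frac1{|B|}\sum_{g\in B}\sum_{h\in\Gamma}u(h)u(gh).$$

\subsection{Localization}

\begin{lemma}\label{local}
Suppose that $\mathcal Q(u)\ge\frac12\|u\|_2^2$ for some $u\ne0$, and let $R_0=\lceil72bD^2\rceil$. Then there are a finitely supported $v\ge0$ with $\|v\|_2=1$ and a point $z\in X$ such that $\mathcal Q(v)\ge\frac14$ and $d(o,hz)\le R_0$ for all $h$ in the support of $v$.
\end{lemma}

\begin{proof}
Suppose that the points $h^{-1}o$, for $h$ in the support of $u$, lie in a ball with center $z$ and integer radius $R>R_0$. Let $\pi(x)$ be the point of $[z,x]$ at distance $\frac6R d(z,x)$ from $z$. The map $\pi$ is $\frac6R$-Lipschitz. Set
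$$u_a(h)=u(h)\,\psi_a\big(\pi(h^{-1}o)\big),\qquad a\in Y.$$
For $g\in B$ we have $d(h^{-1}o,(gh)^{-1}o)\le D$. So Lemma \ref{packing}(ii) gives
$$\sum_a\|u_a\|_2^2=\|u\|_2^2,\qquad \sum_a\mathcal Q(u_a)\ge\Big(1-\frac{36bD^2}{R^2}\Big)\mathcal Q(u).$$
Hence, for some $a$ with $u_a\neq0$, the ratio $\mathcal Q(u_a)/\|u_a\|_2^2$ is at least $1-36bD^2/R^2$ times that of $u$. If $u_a(h)\ne0$, then $x=h^{-1}o$ satisfies
$$d(x,a)\le d(x,\pi(x))+5\le (R-6)+5=R-1.$$
We have thus reduced the radius by one, and we repeat until it is at most $R_0$. The ratio is multiplied altogether by at least $1-\sum_{R>R_0}36bD^2/R^2\ge\frac12$.
\end{proof}

\subsection{A polynomial bound}

\begin{prop}\label{poly}
There is a constant $C_1$ with the following property. If some finite, non-empty $F\subset\Gamma$ satisfies $|gF\cap F|\ge|F|/2$ for all $g\in B$, then $|B|\le C_1D^{4k}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{local} to the indicator function of $F$, and consider the probability measure $\kappa=v^2$ on $\Gamma$. For $g\in B$ let $\kappa_g(h)=\min\{\kappa(h),\kappa(gh)\}$, and let $\mu_g$ be its total mass. By the Cauchy--Schwarz inequality $\sum_hv(h)v(gh)\le\sqrt{2\mu_g}$. So, by Jensen's inequality, the average of $\mu_g^{2k+2}$ over $B$ is at least $32^{-(2k+2)}$.

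When $\mu_g>0$, let $y_g$ be the point given by Proposition \ref{selection} for the image of $\kappa_g/\mu_g$ under $h\mapsto hz$. Let $\Delta,\Delta'$ be two independent random simplices $\Delta(h_0z,\dots,h_kz)$, where the $h_j$ are independent with law $\kappa$. Since $\kappa(h)\ge\kappa_g(h)$ and $\kappa(gh)\ge\kappa_g(h)$, each of the events
$$d(y_g,\Delta)\le10,\qquad d(gy_g,\Delta')\le10$$
has probability at least $c_1\mu_g^{k+1}$. Therefore some choice of $\Delta,\Delta'$ satisfies $d(g\Delta,\Delta')\le20$ for at least $c_1^2\,32^{-(2k+2)}|B|$ elements $g\in B$.

By Lemma \ref{simplex}(ii), each of the two simplices is covered by $(kR_0)^k$ balls of radius $1$. Each of these elements $g$ sends a center of the first family within distance $22$ of a center of the second. By Lemma \ref{packing}(i) there are at most $(kR_0)^{2k}M_0P_0^{22}$ such elements.
\end{proof}

\begin{cor}\label{upper}
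If $N\ge1$ and $N\cdot\Fol(S)<\frac12$, then $|S^N|\le C_1\big(N(1+L(S))\big)^{4k}$.
\end{cor}

\begin{proof}
Choose $F$ with $|sF\setminus F|\le|F|/2N$ for all $s\in S$. Then $|gF\setminus F|\le|F|/2$ for all $g\in S^N$. Moreover there is a point which $S^N$ moves by at most $N(1+L(S))$.
\end{proof}

\section{Abelian subgroups}

Our actions may contain parabolic isometries, so we will use Busemann characters in place of the Flat Torus Theorem.

\subsection{Characters and rank}

\begin{lemma}\label{abelian}
The following facts hold.
\begin{itemize}
\item[(i)] Finite subgroups of $\Gamma$ have order at most $M_0$, and every element $z$ of infinite order satisfies $\|z\|\ge4/M_0$.
\item[(ii)] Let $z$ have infinite order. On the group of elements commuting with some positive power of $z$ there is a homomorphism $\chi_z$ to $\mathbb R$ with $\chi_z(z)>0$.
\item[(iii)] Free abelian subgroups of $\Gamma$ have rank at most $4k$.
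\item[(iv)] Finitely generated, virtually nilpotent subgroups of $\Gamma$ are virtually abelian.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A finite group fixes a point. If $z$ has infinite order, then $1,z,\dots,z^{M_0}$ cannot all move a point by at most $4$, so $\ell(z):=\inf_xd(x,zx)\ge4/M_0$. The midpoint of $[x,zx]$ is moved by at most $\frac12d(x,z^2x)$. Hence $\ell(z)\le2^{-n}\ell(z^{2^n})$ for all $n$, and $\ell(z)\le\|z\|$.

(ii) By the theorem of Karlsson and Margulis \cite{KM}, an isometry of a complete CAT$(0)$-space with $\|z\|>0$ admits a geodesic ray $\xi$ with $d(z^nx,\xi(n\|z\|))=o(n)$. An element commuting with a positive power of $z$ fixes the endpoint of $\xi$. If $f$ is the Busemann function of $\xi$, then $\chi_z(g)=f(x)-f(gx)$ is a homomorphism on the stabilizer of this endpoint, and $\chi_z(z)=\|z\|$.

(iii) Abelian groups are amenable, so Corollary \ref{upper} applies to them for every $N$.

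(iv) A torsion-free, non-abelian nilpotent group has a central element $z\ne1$ in its commutator subgroup. This is incompatible with (ii).
\end{proof}

Let $J$ be the largest cardinality of a subset of the orthogonal group $O(4k)$ whose points are at mutual Hilbert--Schmidt distances at least $1$.

\begin{lemma}\label{rational}
Let $V$ be a rational vector space of dimension at most $4k$, and let $\Theta$ be a bounded subgroup of $GL(V)$, generated by a finite symmetric set $\Sigma\ni1$. Then either $|\Theta|\le J$, or $\Sigma^{2J}$ contains an element of infinite order.
\end{lemma}

\begin{proof}
The group $\Theta$ preserves a scalar product on $V\otimes\mathbb R$. An element $u\ne1$ of finite order has integer trace, so $\|u-1\|_{HS}^2=2(\dim V-\operatorname{tr}u)\ge2$. Thus, if all the elements of $\Sigma^{2J}$ have finite order, then $|\Sigma^J|\le J$. In this case the chain $\Sigma^0\subset\dots\subset\Sigma^J$ is not strictly increasing, and $\Theta=\Sigma^J$.
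\end{proof}

\subsection{Reduction to a bounded number of generators}

\begin{lemma}\label{bounded}
If every subset of $S$ with at most $2JM_0$ elements generates a virtually abelian group, then $\langle S\rangle$ is virtually abelian.
\end{lemma}

\begin{proof}
For a finitely generated, virtually abelian $H<\Gamma$, let $H^\circ$ be the subgroup of elements with finite conjugacy class in $H$. It is the centralizer of any normal free abelian subgroup of finite index, so $[H:H^\circ]\le J$ by Lemmas \ref{abelian}(iii) and \ref{rational}. By Schur's theorem $[H^\circ,H^\circ]$ is finite. So the torsion elements of $H^\circ$ form a finite normal subgroup $T(H)$ of $H$, which contains $[H^\circ,H^\circ]$.

If $H<H'$ are two such groups, then $H\cap H'^\circ\subset H^\circ$, whence $[H:H^\circ]\le[H':H'^\circ]$. In case of equality we have $H^\circ=H\cap H'^\circ$, $H'=HH'^\circ$ and $T(H)\subset T(H')$. Therefore the pair $([H:H^\circ],|T(H)|)$ is non-decreasing in the lexicographic order. It takes at most $JM_0$ values.

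Start from the trivial group, and add two elements of $S$ at a time as long as this pair can be increased. We reach a group $H$ such that $H$, $H_s=\langle H,s\rangle$ and $\langle H,s,s'\rangle$ are virtually abelian with the same pair, for all $s,s'\in S$. Then $T(H)$ is normalized by $S$, and it contains $[H_s^\circ,H_{s'}^\circ]$ for all $s,s'$. The group $K$ generated by all the $H_s^\circ$ is thus finitely generated with finite commutator subgroup, hence virtually abelian. It is normalized by $H$ and contains $H^\circ$. As $s\in HH_s^\circ$ for all $s\in S$, we have $\langle S\rangle=HK$, and $K$ has finite index.
\end{proof}

\subsection{Commensurated subgroups}

\begin{prop}\label{comm}
Let $H$ be a subgroup with finite commutator subgroup, which is generated by $H\cap S^m$ and commensurated by $\langle S\rangle$. Then one of the following holds:
\begin{itemize}
\item[(a)] $|S^{n(m+2J)}|\ge2^n$ for all $n\ge1$;
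\item[(b)] $|H\cap S^m|\le M_0(m+1)^{J|S|}$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a central, free abelian subgroup $Z$ of finite index in $H$, and let $V=Z\otimes\mathbb Q$. The inclusion of $Z$ in $V$ extends to a homomorphism $h\mapsto\bar h$ on $H$. Its kernel is finite, so it has order at most $M_0$.

Conjugation defines a representation $\theta\colon\langle S\rangle\to GL(V)$. The stable length extends from $Z$ to a $\theta$-invariant seminorm on $V\otimes\mathbb R$. Being bounded away from zero on $Z\setminus\{1\}$, it is a norm. So the image of $\theta$ is bounded, and Lemma \ref{rational} applies. The group $K=\ker\theta$ contains $H$, and all the characters $\chi_z$ with $z\in Z\setminus\{1\}$ are defined on $K$. Their restrictions to $Z$ extend to $\mathbb Q$-linear maps $\bar\chi_z\colon V\to\mathbb R$. These have no common zero besides $0$, because $\chi_z(z)>0$.

Suppose first that $\theta(t)$ has infinite order for some $t\in S^{2J}$. As $\theta(t)$ is diagonalizable over $\mathbb C$, it has an eigenvalue $\zeta$ which is not a root of unity. All the Galois conjugates of $\zeta$ are eigenvalues, so they have modulus $1$. By Kronecker's theorem $\zeta$ is not an algebraic integer. Choose $v\in H\cap S^m$ such that $\bar v$ has a non-zero component in the $\zeta$-eigenspace. For $e\in\{0,1\}^n$ put
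$$w_e=v^{e_0}t\,v^{e_1}t\cdots v^{e_{n-1}}t\ \in S^{n(m+2J)}.$$
Then $w_et^{-n}=\prod_jt^jv^{e_j}t^{-j}$ lies in $K$. Passing to powers of $v$ we see that $\chi_z(t^jvt^{-j})=\bar\chi_z(\theta(t)^j\bar v)$. So $w_e=w_{e'}$ implies $\sum_j(e_j-e'_j)\theta(t)^j\bar v=0$, and hence $\sum_j(e_j-e_j')\zeta^j=0$. Since $\zeta$ is not an algebraic integer, this forces $e=e'$, and (a) holds.

Otherwise $K$ has index at most $J$. It has at most $J|S|$ Schreier generators, and every element of $K\cap S^m$ is a product of at most $m$ of them. So $H\cap S^m$ has at most $(m+1)^{J|S|}$ images in the abelianization of $K$. If $h,h'\in H$ have the same image, then all the $\chi_z$ agree on them, so $\bar h=\bar h'$. This gives (b).
\end{proof}

\section{Growth of balls}

This section is devoted to the following estimate, which does not involve $L(S)$.

\begin{theo}\label{growth}
There are constants $\alpha_0,N_0$ such that, if $\langle S\rangle$ is not virtually abelian, then $|S^N|\ge\exp(N^{\alpha_0})$ for all $N\ge N_0$.
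\end{theo}

\subsection{Coarse dimension}\label{sub-dim}
Fix a sequence of actions $\Gamma_i\curvearrowright X_i$ of type $(P_0,1,M_0)$, and finite symmetric sets $A_i\subset\Gamma_i$ containing $1$, such that
\begin{equation}\label{slow}
|A_i|\to\infty,\qquad \frac{\log|A_i^n|}{\log|A_i|}\to1\quad\text{for every }n\ge1.
\end{equation}
Let $\Gamma,X,A$ be their ultraproducts along a non-principal ultrafilter $\omega$. Distances and cardinalities take values in the ultrapower of $\mathbb R$; such a value is \emph{finite} if it is bounded by an ordinary integer. A set is \emph{internal} if it is an ultraproduct of sets. The previous results apply to internal objects, coordinate by coordinate. We will use countable saturation: countably many internal conditions have a common solution, provided any finitely many of them do.

Let $G_*=\bigcup_{n\in\mathbb N}A^n$. By saturation, every internal subset of $G_*$ lies in some $A^n$. For a non-empty internal set $E\subset G_*$, and for an \emph{arbitrary} subgroup $U<G_*$, we define
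$$\dim E=\lim_\omega\frac{\log|E_i|}{\log|A_i|}\in[0,1],\qquad \dim U=\sup\{\dim E\ :\ E\subset U\text{ internal}\}.$$

\begin{lemma}\label{dim}
Let $U<G_*$ be a subgroup.
\begin{itemize}
\item[(i)] If $E,E'\subset U$ are internal and non-empty, then
$$\dim(E^{-1}E\cap E'^{-1}E')\ge\dim E+\dim E'-\dim U.$$
\item[(ii)] If $U_1,U_2<U$, then $\dim(U_1\cap U_2)\ge\dim U_1+\dim U_2-\dim U$.
\item[(iii)] If $H<\Gamma$ is an internal subgroup, then $\dim(G_*\cap H)=\dim(A^2\cap H)$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $(e,e')\mapsto ee'^{-1}$ has a fiber with at least $|E||E'|/|EE'^{-1}|$ elements. Two pairs $(e_0,e'_0),(e,e')$ of a fiber satisfy $e_0^{-1}e=e_0'^{-1}e'$. This gives (i), and (ii) follows. For (iii), let $\iota$ be the number of left cosets of $H$ which meet $A$. Then $|A|\le\iota\,|A^2\cap H|$ and $\iota\,|A^n\cap H|\le|A^{n+1}|$, and we conclude by \eqref{slow}.
\end{proof}

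We write $U\approx U'$ if $\dim U=\dim U'=\dim(U\cap U')$. By Lemma \ref{dim}(ii) this is an equivalence relation on the subgroups of $G_*$, and
\begin{equation}\label{cut}
U\approx U'\ \Longrightarrow\ U\cap K\approx U'\cap K\qquad\text{for every subgroup }K<G_*.
\end{equation}
In particular the elements $g\in G_*$ with $gUg^{-1}\approx U$ form a group.

\subsection{Large centralizers}
Let $G<G_*$ be a subgroup. An internal subset of $G$ is \emph{wide} if its dimension equals $\dim G$; we assume that $G$ has a wide subset. A subgroup $U<G$ is \emph{almost normal} if $gUg^{-1}\approx U$ for all $g$ in some wide set.

The next lemma is the geometric step of the proof. The elements with small displacement at a suitable point form a subgroup of small codimension. By Corollary \ref{orbit}, it is enough to intersect $k+1$ conjugates of this subgroup in order to control a wide part of an orbit.

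\begin{lemma}\label{descent}
Let $\eta>0$ and let $U<G$ be almost normal, with $\dim U>2(k+1)\eta$. Then there is an almost normal subgroup $U'<U$ with $0<\dim U'\le\dim U-\eta$.
\end{lemma}

\begin{proof}
Write $\nu=\dim U$ and choose an internal set $B\subset U$ with $\dim B\ge\nu-\eta$. Let $r$ be the least non-standard positive integer for which there is a point $x\in X$ with
$$\big|\{g\in B^{-1}B\ :\ d(x,gx)\le r\}\big|\ge|A|^{\nu-2\eta},$$
and fix such a point $x$. By Lemma \ref{packing}(i), $r$ is infinite. For $w\in X$ consider the groups
$$K_w=\{g\in G_*\ :\ d(w,gw)/r\text{ is finite}\},\qquad U_w=U\cap K_w.$$
Thus $\dim U_x\ge\nu-2\eta$, and $K_{gw}=gK_wg^{-1}$ for $g\in G_*$.

\emph{Step 1: $\dim U_w\le\nu-\eta$ for every $w\in X$.}
Given $\varepsilon>0$, take an internal $E\subset U_w$ with $\dim E\ge\dim U_w-\varepsilon$. Note that $E^2\subset U_w$. Corollary \ref{orbit}, applied to $E$ and $w$, gives a point $y$ and a set $Q\subset E$ with
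$$\dim Q\ge\dim U_w-(k+2)\varepsilon,$$
such that $Qy$ is within distance $10$ of a simplex with vertices in $E^2w$. These vertices lie in a ball whose radius is a finite multiple of $r$. By Lemma \ref{simplex}(ii), $Qy$ is covered by finitely many balls of radius $r/4$. So, passing to a subset of the same dimension, we may assume that $Q^{-1}Q$ moves $y$ by at most $r/2$. The minimality of $r$ and Lemma \ref{dim}(i) now give
$$\nu-2\eta\ge\dim(Q^{-1}Q\cap B^{-1}B)\ge\dim Q-\eta.$$
Letting $\varepsilon\to0$ proves the claim.

\emph{Step 2: control of a wide part of an orbit.}
Let $W$ be a wide set such that $gUg^{-1}\approx U$ for all $g\in W$. Apply Corollary \ref{orbit} to $W$ and $x$. We get a new point $y$, elements $a_0,\dots,a_k\in W^2$ and a set $Q_0\subset W$, which is wide because $\dim W^2=\dim W$. For a non-empty internal $Q\subset G$ put
$$U(Q)=U\cap\bigcap_{q\in Q}K_{qy}.$$
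By Step 1, $\dim U(Q)\le\nu-\eta$. By \eqref{cut} we have $U_{a_jx}\approx a_jU_xa_j^{-1}$, so $\dim U_{a_jx}\ge\nu-2\eta$. By Lemma \ref{simplex}(i), $U(Q_0)$ contains $\bigcap_jU_{a_jx}$. Hence Lemma \ref{dim}(ii) yields
$$\dim U(Q_0)\ge\nu-2(k+1)\eta>0.$$

\emph{Step 3: almost normality.}
Choose wide sets $Q_0\supset Q_1\supset\cdots$ so that $\dim U(Q_j)$ is within $1/j$ of the supremum of $\dim U(Q')$ over all wide $Q'\subset Q_{j-1}$. By saturation there is a wide set $Q\subset\bigcap_jQ_j$. Then
\begin{equation}\label{stable}
\dim U(Q')=\dim U(Q)\qquad\text{for every wide }Q'\subset Q.
\end{equation}
Let $U'=U(Q)$. By Step 2 we have $0<\dim U'\le\nu-\eta$.

Since $\sum_{g\in QQ^{-1}}|Q\cap gQ|=|Q|^2$, the set
$$W'=\Big\{g\in QQ^{-1}\ :\ |Q\cap gQ|\ge\frac{|Q|^2}{2|QQ^{-1}|}\Big\}$$
has at least $|Q|/2$ elements, so it is wide. Let $g\in W'$. Then $Q'=Q\cap gQ$ is wide. Moreover $gUg^{-1}\approx U$, so \eqref{cut} gives $gU'g^{-1}\approx U(gQ)$. The group $U(Q')$ contains both $U'$ and $U(gQ)$, and by \eqref{stable} these three groups have the same dimension. Therefore
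$$U'\approx U(Q')\approx U(gQ)\approx gU'g^{-1}.\qedhere$$
\end{proof}

\begin{prop}\label{centralizer}
Let $U$ be a normal subgroup of $G$, let $F$ be a finite set not containing $U$, and let $\eta>0$. Then some $c\in U\setminus F$ has a centralizer in $G$ of dimension at least $\dim G-\eta$.
\end{prop}

\begin{proof}
If $\dim U=0$, take any $c\in U\setminus F$. Its conjugates by a wide set form an internal subset of $U$, of dimension $0$, so its centralizer has dimension $\dim G$.

If $\dim U>0$, we apply Lemma \ref{descent} finitely many times, with parameter $\eta/(4k+4)$. We obtain a subgroup $U'<U$ of dimension $\nu\in(0,\eta/2]$ and a wide set $W$ with $gU'g^{-1}\approx U'$ for all $g\in W$. Put $\varepsilon=\nu/4$, and fix a symmetric internal set $B\subset U'$ with $\dim B\ge\nu-\varepsilon$.

For $g\in W$ choose an internal $E\subset U'\cap gU'g^{-1}$ with $\dim E\ge\nu-\varepsilon$. By Lemma \ref{dim}(i) in $U'$, the set $E_1=B^2\cap E^{-1}E$ has dimension at least $\nu-2\varepsilon$. By the same lemma in $gU'g^{-1}$, the set $E_1^{-1}E_1\cap gB^2g^{-1}$ has dimension at least $\nu-3\varepsilon>0$. So for each $g\in W$ there is $c\in B^4\setminus F$ with $g^{-1}cg\in B^2$.

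Some pair $(c,g^{-1}cg)$ is then shared by at least $|W|/|B^4|^2$ elements $g\in W$. For any two of them, $g'g^{-1}$ commutes with $c$. Hence the centralizer of $c$ has dimension at least $\dim G-2\nu$.
\end{proof}

\begin{prop}\label{large}
For every $\eta>0$ there is an internal subgroup $H<\Gamma$, with commutator subgroup of order at most $M_0$, such that $\dim(G_*\cap H)\ge1-\eta$.
\end{prop}

\begin{proof}
We build an increasing sequence of internal abelian subgroups $Z$, starting from the trivial one. Given $Z$, let $F$ be its torsion subgroup, $C$ its centralizer in $\Gamma$, and $G=G_*\cap C$. We have $|F|\le M_0$, and $A^2\cap C$ is wide in $G$ by Lemma \ref{dim}(iii).

If $[G,G]\not\subset F$, Proposition \ref{centralizer} gives $c\in[G,G]\setminus F$ whose centralizer in $G$ has dimension at least $\dim G-\eta/(4k+M_0)$. We replace $Z$ by the internal group generated by $Z$ and $c$. If $c$ has finite order, the torsion subgroup grows. If $c$ has infinite order, the rank grows. Indeed, otherwise a positive (possibly non-standard) power $z$ of $c$ would lie in $Z$. The character $\chi_z$ would be defined on $C$ and would vanish on $c\in[C,C]$, contradicting $\chi_z(z)>0$.

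By Lemma \ref{abelian} the process stops after at most $4k+M_0$ steps, with $\dim G\ge1-\eta$ and $[G,G]\subset F$. Let $H$ be the internal group generated by $A^2\cap C$. The commutators of its generators lie in $F$, which is central in $C$. So $[H,H]\subset F$.
\end{proof}

\subsection{Proof of Theorem \ref{growth}}
We will use the finitary form of Gromov's theorem due to Shalom and Tao \cite{ST}: \emph{for every $D$ there is $m(D)$ such that, if $|S^m|\le m^D$ for a single $m\ge m(D)$, then $\langle S\rangle$ is virtually nilpotent.}

Suppose that the theorem is false. Then there are actions $\Gamma_i\curvearrowright X_i$, sets $S_i\subset\Gamma_i$ generating groups which are not virtually abelian, and integers $N_i\ge i$ such that
\begin{equation}\label{contra}
\log|S_i^{N_i}|\le N_i^{1/i}.
\end{equation}
By Lemma \ref{bounded} we may assume that $|S_i|\le4JM_0+1$.

Put $h_i(m)=\log|S_i^m|$ and $\lambda_i=1+\log(h_i(N_i)/h_i(1))$. By \eqref{contra}, $\lambda_i=o(\log N_i)$. Choose integers $q_i\to\infty$ so slowly that $\lambda_i\log q_i=o(\log N_i)$. The interval $[N_i^{1/4},N_i^{1/3}]$ contains about $\log N_i/(12\log q_i)$ powers of $q_i$. So we can choose one of them, $m_i$, in such a way that $h_i(q_im_i)/h_i(m_i)\to1$. The sets $A_i=S_i^{m_i}$ then satisfy \eqref{slow}. We use the notation of Section \ref{sub-dim}, and we let $S$ be the ultraproduct of the $S_i$.

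Apply Proposition \ref{large} with $\eta=2^{-4k-1}$. By Lemma \ref{dim}(iii) we may assume that $H$ is internally generated by $A^2\cap H$. It is internally virtually abelian, of rank at most $4k$. If some $s\in S$ does not commensurate $H$, we replace $H$ by the internal group generated by $A^2\cap H\cap sHs^{-1}$. This lowers the rank and, by Lemma \ref{dim}, at most doubles $1-\dim(G_*\cap H)$. After at most $4k$ replacements, $H$ is commensurated by $S$ and $\dim(A^2\cap H)\ge\frac12$.

For $\omega$-almost every $i$ we thus have $|S_i^{m_i}|\le|H_i\cap S_i^{2m_i}|^3$, and Proposition \ref{comm} applies to $H_i$ with $m=2m_i$. Since $m_i\le N_i^{1/3}$, case (a) gives $\log|S_i^{N_i}|\ge N_i^{1/2}$ for large $i$, against \eqref{contra}. In case (b) we get $|S_i^{m_i}|\le m_i^D$ with $D$ independent of $i$. As $m_i\to\infty$, for large $i$ the group $\langle S_i\rangle$ is then virtually nilpotent. By Lemma \ref{abelian}(iv) it is virtually abelian, a contradiction.\qed

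\section{Applications}

\subsection{Lower bounds for the F{\o}lner constant and the entropy}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\langle S\rangle$ is not virtually abelian. Let $\beta_0=1/\alpha_0$ and $N=\lceil C\log^{\beta_0}(2+L(S))\rceil$. If the constant $C$ is large enough, then $N\ge N_0$ and, by Theorem \ref{growth},
$$|S^N|\ge\exp(N^{\alpha_0})>C_1\big(N(1+L(S))\big)^{4k}.$$
Corollary \ref{upper} then gives $\Fol(S)\ge1/2N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{entropy}]
Taking $F=S^n$ in the definition of $\Fol(S)$, we get $|S^{n+1}|\ge(1+\Fol(S))|S^n|$. So $\Ent(S)\ge\log(1+\Fol(S))\ge\Fol(S)/2$, which proves (i). For (ii), let $S$ be the finite set of elements moving the given point $x$ by at most $R$. The ball of radius $nR$ around $x$ contains at least $|S^n|/M_0$ points of the orbit. Hence $\Ent(\Gamma,X)\ge\Ent(S)/R$.
\end{proof}

\subsection{Sharpness}
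Let $\zeta=(2+i)/(2-i)$, and let $\Gamma$ be the HNN extension of the additive group $\mathbb Z[i]$, with stable letter $t$ and relations
$$t\,u\,t^{-1}=\zeta u\qquad\text{for }u\in(2-i)\mathbb Z[i].$$
This group is studied in \cite{LM}. It is torsion-free, and it contains non-abelian free subgroups because both associated subgroups have index $5$. It acts on its Bass--Serre tree $T$, which is $10$-regular. It also acts isometrically on $\mathbb C$, with $\mathbb Z[i]$ acting by translations and $t$ by multiplication by $\zeta$. The vertex stabilizers act on $\mathbb C$ as lattices of translations, so the action on $\mathbb C\times T$ is free, proper and cocompact.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $S_n$ consist of the identity, $t^{\pm1}$ and the translations $\pm5^n,\pm5^ni$. These move the point $(0,o)$ by at most $5^n$, where $o$ is the vertex fixed by $\mathbb Z[i]$. Since $\zeta^j5^n=(2+i)^{n+j}(2-i)^{n-j}$, we have
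\begin{equation}\label{conj}
t^j\,u\,t^{-j}=\zeta^ju\in\mathbb Z[i]\qquad\text{for }u\in5^n\mathbb Z[i],\ |j|\le n.
\end{equation}
Taking $j=\pm n$ we see that $\langle S_n\rangle$ contains the ideals generated by $(2+i)^{2n}$ and by $(2-i)^{2n}$. These are coprime, so $S_n$ generates $\Gamma$.

Let $\Omega$ be a large square in $\mathbb Z[i]$, and let $F=\bigcup_{j=0}^{n-1}t^j\Omega$. Then $|t^{\pm1}F\setminus F|=|F|/n$. For a translation $u\in S_n$, \eqref{conj} gives $u\,t^j\Omega=t^j(\zeta^{-j}u+\Omega)$. So $|uF\setminus F|/|F|$ tends to $0$ as $\Omega$ grows, and (i) follows.

If a word of length at most $2n$ in $S_n$ has exponent sum zero in $t$, then all its partial exponent sums lie in $[-n,n]$. By \eqref{conj} it represents an element of $\mathbb Z[i]$. So, if $g,h$ are words of length at most $n/3$, then $[g,h]$ commutes with $g[g,h]g^{-1}$. This relation fails for a basis of a free group, which proves (ii).

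Finally let $S$ be any generating set of $\Gamma$, and consider the action on $\mathbb C$. Some $s\in S$ has rotation part $\zeta^j$ with $j\ne0$, and $\zeta^j$ is not an algebraic integer. The action is not abelian, so some commutator $v\in S^4$ acts as a non-trivial translation. As in Proposition \ref{comm}, the $2^n$ words $v^{e_0}s\cdots v^{e_{n-1}}s$ with $e\in\{0,1\}^n$ are distinct. Hence $|S^{5n}|\ge2^n$ for all $n$. For $n=\lceil C\log(2+L(S))\rceil$ with $C$ large, this exceeds the bound of Corollary \ref{upper} for $N=5n$. Therefore $\Fol(S)\ge1/10n$.
\end{proof}

\end{document}
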